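\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\ZZ{\mathbf{Z}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\CC{\mathbf{C}}
\newcommand\Nm{\operatorname{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{\bf Sums of two squares, a fifth power and an odd power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Pour tout exposant impair $k$, chaque entier s'\'ecrit $x^2+y^2+z^5+w^k$ avec $x,y,z,w$ entiers relatifs. On peut supprimer le dernier terme si l'entier est divisible par $64$, ou si l'on inverse $2$. Toute forme quadratique binaire non d\'eg\'en\'er\'ee donne lieu \`a un \'enonc\'e analogue \`a d\'enominateurs born\'es.
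\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
For every odd exponent $k$, each integer can be written as $x^2+y^2+z^5+w^k$ with integers $x,y,z,w$ of either sign. In particular each integer is a sum of two squares and two fifth powers. The last term can be dropped if the integer is divisible by $64$, or if $2$ is inverted. A similar ternary statement, with bounded denominators, holds for every nondegenerate binary quadratic form. All results are unconditional.
\end{abstract}

\section{Introduction}

\subsection{Motivation and heuristics}

Every integer is a sum of two squares and a cube, the cube being allowed to be negative. This was a problem of Elkies and Kaplansky \cite{EK}, and it is solved by polynomial identities. For a general exponent $e$ the equation
\begin{equation}\label{eq:ternary}
x^2+y^2+z^e=n
\end{equation}
defines an affine Ch\^atelet surface, whose integral points are much less well understood. Jagy and Kaplansky \cite{JK} found infinitely many $n$ that are not represented when $e=9$, and Dietmann and Elsholtz \cite{DE} treated other composite exponents. Gundlach \cite{Gundlach} explained such exceptions by the Brauer--Manin obstruction and showed how to decide the solubility of \eqref{eq:ternary}, but his existence theorem assumes Schinzel's Hypothesis (H). The same hypothesis appears in Mitankin's work \cite{Mitankin} on other binary quadratic forms. Unconditional constructions of integral points on particular surfaces of this kind have been given recently by Iyer \cite{Iyer} and by Grechuk and Agbanwa \cite{GA}.

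The first odd exponent after the cube is $e=5$. This text deals with that case and with the quaternary equations
\begin{equation}\label{eq:quaternary}
x^2+y^2+z^5+w^k=n,\qquad k\text{ odd},
\end{equation}
which come closer to the ternary one as $k$ grows.

A count shows both why solutions should exist and why they are hard to find. Fix $n$, and let $|z|\leqslant H^{1/5}$ and $|w|\leqslant H^{1/k}$. We obtain about $H^{1/5+1/k}$ integers $n-z^5-w^k$ of size $O(H)$. A positive integer of this size is a sum of two squares with probability of order $(\log H)^{-1/2}$, so many solutions are expected. To detect them by the half-dimensional sieve \cite{Iwaniec}, however, one needs the distribution of the sequence in progressions to moduli of size about $H^{1/2}$. For $k\geqslant5$ the sequence has only $O(H^{2/5})$ terms. To our knowledge it was open whether every integer is of the form \eqref{eq:quaternary}, already for $k=5$.

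\subsection{Statement of the results}

Our main theorem settles \eqref{eq:quaternary} for all $n$ and all odd $k$.

\begin{theorem}[cf. Theorem \ref{th:progression} \textit{infra}]\label{th:main}
Let $k\geqslant1$ be odd. For every $n\in\ZZ$ the equation
\[
x^2+y^2+z^5+w^k=n
\]
has infinitely many solutions in $\ZZ^4$.
\end{theorem}

For the ternary equation we obtain a complete answer over $\ZZ[\frac12]$, but only a partial one over $\ZZ$.

\begin{theorem}[cf. Propositions \ref{po:progressions}, \ref{po:half}, \ref{po:dense} \textit{infra}]\label{th:ternary}
Consider the equation $x^2+y^2+z^5=n$, where $n\in\ZZ$.
\begin{enumerate}
\item It has a solution in $\ZZ^3$ if $n\equiv0\pmod{64}$ or $n\equiv11573\pmod{44508}$.
\item For every $n$ it has a solution with $32x,\,32y,\,4z\in\ZZ$.
\item For every $n\neq0$ its solutions in $\ZZ[\frac12]^3$ are Zariski dense in the surface that it defines.
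\end{enumerate}
\end{theorem}

The existence of solutions with bounded denominators is not special to $x^2+y^2$.

\begin{theorem}[cf. Propositions \ref{po:allforms}, \ref{po:smalldisc} \textit{infra}]\label{th:forms}
Let $Q$ be an integral binary quadratic form of nonzero discriminant and let $c$ be a nonzero integer. There is an integer $M\geqslant1$ such that $Q(x,y)+cz^5$ represents every multiple of $M$ over $\ZZ$, and every element of $\ZZ[\frac1M]$ over $\ZZ[\frac1M]$. Moreover, over $\ZZ$,
\begin{itemize}
\item $x^2+xy+y^2+z^5$ represents every integer congruent to $0$, $3$ or $5$ modulo $6$;
\item $x^2+xy-y^2+z^5$ represents every integer not divisible by $10$.
\end{itemize}
\end{theorem}

\subsection{Methods, auxiliary results and structure of the text}

Two of our ingredients are classical. The first is the strategy of the ``easier'' Waring problem \cite[Chapter XXI]{HW}: an identity represents an arithmetic progression, and an extra variable moves $n$ into that progression. Ulas \cite{Ulas} found such an identity for a square, a cube and a fifth power. The second is descent on Ch\^atelet surfaces \cite{CSS}: to make $n-z^5$ a norm from $\QQ(\sqrt d)$, one makes $\theta-z$ a norm from $\QQ(\theta,\sqrt d)$ to $\QQ(\theta)$, where $\theta^5=n$. Iyer \cite{Iyer} uses this device to produce integral points for cubic polynomials.

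We take for $z$ a quadratic polynomial in $n=\theta^5$. The task then becomes to write a polynomial with only four terms,
\[
\theta^{10}+\alpha\theta^5+\beta\theta+\gamma\qquad(\beta\neq0),
\]
in the form $A(\theta)^2-dB(\theta)^2$. The main point, proved in Section \ref{se:lacunary}, is that the resulting system of quadratic equations reduces to a double cover of a \emph{cubic surface} (Proposition \ref{po:cubic}). This cover contains a rational curve for every $d$ (Proposition \ref{po:existence}).

In Section \ref{se:twosquares} we take $d=-1$ and use two particular rational points of the cover. One gives a progression of even integers and the other a progression of odd integers. Both are needed, since the even $k$-th powers are highly divisible by $2$. Theorem \ref{th:ternary} is proved there, and Theorem \ref{th:main} in Section \ref{se:oddpower}. Other quadratic forms are the subject of Section \ref{se:otherforms}. The expansions needed to check the identities for $d=-1$ by hand are listed in Appendix \ref{se:app}.

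\subsection{Notation}

The letters $p$, $\ell$ and $\rho$ denote primes, $v_p$ is the $p$-adic valuation, and $\varphi$ is Euler's function. We write
\[
Q_{-1}=x^2+y^2,\qquad Q_{-3}=x^2+xy+y^2,\qquad Q_5=x^2+xy-y^2 .
\]
A rational number is a \emph{$d$-norm} if it equals $U^2-dV^2$ for some $U,V\in\QQ$. The nonzero $d$-norms form a multiplicative group.

\section{Lacunary norm identities}\label{se:lacunary}

\subsection{Admissible triples}

\begin{definition}
Let $d\in\QQ^*$. A triple $(\alpha,\beta,\gamma)\in\QQ^3$ is \emph{$d$-admissible} if $\beta\neq0$ and there exist $A,B\in\QQ[\theta]$ such that
\begin{equation}\label{eq:admissible}
\theta^{10}+\alpha\theta^5+\beta\theta+\gamma=A(\theta)^2-dB(\theta)^2 .
\end{equation}
\end{definition}

\begin{proposition}\label{po:transfer}
If $(\alpha,\beta,\gamma)$ is $d$-admissible, there exist $U,V\in\QQ[T]$ such that
\begin{equation}\label{eq:transfer}
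(T^2+\alpha T+\gamma)^5+\beta^5T=U(T)^2-dV(T)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=\QQ[\delta]/(\delta^2-d)$ and put $T=\theta^5$. The ring $\Lambda[\theta]$ is free of rank $5$ over $\Lambda[T]$. The norm $\Nm\colon\Lambda[\theta]\to\Lambda[T]$ is multiplicative and commutes with $\delta\mapsto-\delta$. Write $\Nm(A+\delta B)=U+\delta V$. The right side of \eqref{eq:admissible} then has norm $U^2-dV^2$. The left side is $C+\beta\theta$ with $C=T^2+\alpha T+\gamma$, and its norm is $C^5+\beta^5T$.
\end{proof}

For the three forms $Q_d$ the denominators of $U$ and $V$ are harmless, by the following standard fact.

\begin{lemma}\label{le:integral}
Let $d\in\{-1,-3,5\}$. An integer $N$ that is a $d$-norm is a value of $Q_d$ on $\ZZ^2$.
\end{lemma}

\begin{proof}
We may assume $N\neq0$. The form $Q_d$ is the norm form of the ring of integers of $\QQ(\sqrt d)$, which is principal. Every inert prime divides $N$ to an even power, so this ring has an ideal of norm $|N|$, and hence an element of norm $\pm N$. If $d<0$, both $N$ and this norm are positive. If $d=5$, we correct the sign with a unit of norm $-1$.
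\end{proof}

\begin{corollary}\label{co:congruence}
Let $d\in\{-1,-3,5\}$, and let $(\alpha,\beta,\gamma)\in\ZZ^3$ be a $d$-admissible triple such that $\beta$ is a $d$-norm. Every integer $m$ with
\[
m^2+\alpha m+\gamma\equiv0\pmod\beta
\]
is of the form $Q_d(x,y)+z^5$ with $x,y,z\in\ZZ$.
\end{corollary}

\begin{proof}
Take $z=-(m^2+\alpha m+\gamma)/\beta$. By \eqref{eq:transfer} we have $\beta^5(m-z^5)=U(m)^2-dV(m)^2$. So the integer $m-z^5$ is a $d$-norm, and Lemma \ref{le:integral} applies.
\end{proof}

\subsection{A cubic surface}

Let $\Sigma$ be the affine cubic surface with coordinates $(E,\kappa,R)$ and equation
\begin{equation}\label{eq:sigma}
R^2=\kappa\,(\kappa^2+3E\kappa+E^2+10\kappa+10E+5).
\end{equation}
Define successively the following polynomials in $E,\kappa,R$:
\begin{equation}\label{eq:coefficients}
\begin{gathered}
q=1+E+\kappa,\qquad r=3q-2+R,\qquad L=1+2q-E,\\
2s=4E+2EL-q^2-2r,\qquad a=2qr+2s-4EL .
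\end{gathered}
\end{equation}

\begin{proposition}\label{po:cubic}
At every point of $\Sigma$, the polynomial
\begin{equation}\label{eq:P}
P=(\theta^5+2E\theta^3+4E\theta^2+2EL\theta+a)^2-4E\,(\theta^4+\theta^3+q\theta^2+r\theta+s)^2
\end{equation}
has the shape $\theta^{10}+\alpha\theta^5+\beta\theta+\gamma$, with $\beta=4E(La-2rs)$. In particular, a rational point of $\Sigma$ with $E\in d\,\QQ^{*2}$ and $La\neq2rs$ gives a $d$-admissible triple.
\end{proposition}

\begin{proof}
The coefficients of $\theta^9,\theta^8,\theta^7$ in $P$ are visibly zero, and that of $\theta$ is $4E(La-2rs)$. Those of $\theta^6,\theta^4,\theta^3$ are
\[
4E(E+L-1-2q),\qquad 4E(4E+2EL-q^2-2r-2s),\qquad 4E(a+4EL-2qr-2s),
\]
and they vanish by the definitions of $L$, $s$ and $a$. The coefficient of $\theta^2$ is $4E\Delta$, where $\Delta=EL^2+2a-r^2-2qs$. Substituting for $a$ and $s$, and then for $L$, we find
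\begin{align*}
\Delta&=EL^2-8EL+(2-q)(4E+2EL-q^2)+(6q-4)r-r^2\\
&=-(r-3q+2)^2+q^3+7q^2-12q+4+E(E^2+2E-2qE+5-10q).
\end{align*}
With $q=1+E+\kappa$ and $r-3q+2=R$, this is the right side of \eqref{eq:sigma} minus $R^2$. Hence $\Delta=0$.
\end{proof}

\begin{proposition}\label{po:existence}
For every $d\in\QQ^*$ there is a $d$-admissible triple.
\end{proposition}

\begin{proof}
Put $\sigma=1+v$ and $S=4+3v+\frac18(7v^2+13E)$. Expanding gives
\[
64\bigl(S^2-\sigma^4-(3E+10)\sigma^2-E^2-10E-5\bigr)=5\,(v^2+3E)\,(7E+16v-3v^2).
\]
Thus $(E,\kappa,R)=(E,\sigma^2,\sigma S)$ lies on $\Sigma$ when $E=(3v^2-16v)/7$. Along this curve $La-2rs$ is a polynomial in $v$. At $v=0$ we have $(E,\kappa,R)=(0,1,4)$, so that
\[
(q,r,L,2s,a)=(2,8,5,-20,12),\qquad La-2rs=220 .
\]
Now take $v=16/(3-7dt^2)$, where $t$ is a large integer. Then $E=dt^2v^2\in d\,\QQ^{*2}$. Since $v\to0$ as $t\to\infty$, we also have $La\neq2rs$, and Proposition \ref{po:cubic} applies.
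\end{proof}

\section{Two squares and a fifth power}\label{se:twosquares}

\subsection{Two arithmetic progressions}

\begin{lemma}\label{le:two}
In $\ZZ[\theta]$ we have
\begin{equation}\label{eq:first}
(\theta^5-2\theta^3+4\theta^2-8\theta-3)^2+(2\theta^4-2\theta^3+2\theta^2+2\theta-11)^2=\theta^{10}-22\theta^5+4\theta+130
\end{equation}
and
\begin{multline}\label{eq:second}
(\theta^5-32\theta^3+160\theta^2-72\theta-2765)^2+(8\theta^4-20\theta^3-80\theta^2+944\theta+72)^2\\
=\theta^{10}+2534\,\theta^5+534096\,\theta+7650409 .
\end{multline}
\end{lemma}

\begin{proof}
The four squares are expanded in Appendix \ref{se:app}.
\end{proof}

\begin{remark*}
Up to a rescaling of $\theta$, these are the identities \eqref{eq:P} at the points $(-1,1,-2)$ and $(-\frac{64}{25},-\frac1{25},-\frac{94}{125})$ of $\Sigma$.
\end{remark*}

\begin{proposition}\label{po:progressions}
An integer $m$ is of the form $x^2+y^2+z^5$ with $x,y,z\in\ZZ$ if
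\[
m\equiv0\pmod{64}\qquad\text{or}\qquad m\equiv11573\pmod{44508}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:first} and Proposition \ref{po:transfer}, the number $(T^2-22T+130)^5+2^{10}T$ is a sum of two rational squares for every $T\in\QQ$. Suppose that $64\mid m$. Then $T=m/32$ is even, so $z=-\frac12(T^2-22T+130)$ is an integer, and the number above equals $32(m-z^5)$. As $32$ is a sum of two squares, Lemma \ref{le:integral} shows that $m-z^5$ is a sum of two integer squares.

For the second progression we apply Corollary \ref{co:congruence} to \eqref{eq:second}. Here
\[
\beta=534096=12^2\cdot3709,\qquad 3709=30^2+53^2,
\]
so $\beta$ is a sum of two squares. Moreover
\[
m^2+2534m+7650409=(m+1267)^2+12^2\cdot41980 .
\]
If $m\equiv11573$ modulo $44508=12\cdot3709$, then $m+1267=12u$ with $u\equiv1070\pmod{3709}$. Since $1070^2+41980=320\cdot3709$, the displayed quantity is divisible by $\beta$.
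\end{proof}

\subsection{Points over $\ZZ[\frac12]$}

The identity \eqref{eq:transfer} attached to \eqref{eq:first} can be written out. Put
\[
X(u)=u^5+18u^3+12u^2+49u+188,\qquad Y(u)=3u^4-4u^3+62u^2-52u+187 .
\]
Then (see Appendix \ref{se:app})
\begin{equation}\label{eq:explicit}
X(u)^2+Y(u)^2-(u^2+9)^5=2^{10}(11-u).
\end{equation}
Dividing by $2^{10}$ proves the next statement.

\begin{proposition}\label{po:half}
For $n\in\ZZ$ and $u=11-n$,
\[
n=\Bigl(\frac{X(u)}{32}\Bigr)^2+\Bigl(\frac{Y(u)}{32}\Bigr)^2+\Bigl(-\frac{u^2+9}{4}\Bigr)^5 .
\]
\end{proposition}

A circle has only finitely many points over $\ZZ[\frac12]$, so Zariski density needs a further argument.

\begin{proposition}\label{po:dense}
Let $n$ be a nonzero integer. The points with coordinates in $\ZZ[\frac12]$ are Zariski dense in the surface $W\colon x^2+y^2+z^5=n$.
\end{proposition}

\begin{proof}
Over $\CC$ we use the coordinates $(x+iy,\,x-iy,\,z)$. For $\lambda,\mu\in\CC^*$ put $u=11-n\lambda^{10}$ and
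\[
\Psi(\lambda,\mu)=\Bigl(\mu\,\frac{X(u)+iY(u)}{32\lambda^5},\ \ \mu^{-1}\,\frac{X(u)-iY(u)}{32\lambda^5},\ \ -\frac{u^2+9}{4\lambda^2}\Bigr).
\]
By \eqref{eq:explicit} this is a morphism to the irreducible surface $W$. Its last coordinate is a nonconstant function of $\lambda$ alone, and its first coordinate varies with $\mu$, so it is dominant.

For $j\geqslant1$ let $u_j=11-2^{10j}n$ and $f_j=X(u_j)^2+Y(u_j)^2$. Then $f_j\to\infty$. Also $f_j\equiv130^5\pmod{2^{10}}$, so $v_2(f_j)=5$. We claim that infinitely many primes divide some $f_j$. Otherwise let $D$ be the product of the odd ones, and put $N=Df_1/32$. For $j\equiv1\pmod{\varphi(N)}$ we have $f_j\equiv f_1\pmod N$, and therefore $v_p(f_j)=v_p(f_1)$ for every $p\mid D$. This gives $f_j=f_1$ for infinitely many $j$, which is impossible.

The polynomials $X$ and $Y$ are coprime. Indeed $X$ is monic, and modulo $3$ the Euclidean algorithm applied to $X\equiv u^5+u+2$ and $-Y\equiv u^3+u^2+u+2$ has remainders $2u^2+2$ and $1$. A prime $p\equiv3\pmod4$ that divides $f_j$ divides both $X(u_j)$ and $Y(u_j)$, and hence divides the nonzero resultant of $X$ and $Y$. Consequently infinitely many primes $p\equiv1\pmod4$ divide some $f_j$.

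Fix such a $p$ and such a $j$, and choose a Gaussian prime $\pi\mid p$ that divides $X(u_j)+iY(u_j)$. Then $\pi$ divides $X(u_h)+iY(u_h)$ for all positive $h\equiv j\pmod{p-1}$. For these $h$ the first two coordinates of $\Psi(2^h,\bar\pi/\pi)$ are conjugate elements of $\ZZ[i,\frac12]$, so this point belongs to $W(\ZZ[\frac12])$. The Zariski closure of $W(\ZZ[\frac12])$ therefore contains $\Psi(\CC^*\times\{\bar\pi/\pi\})$. Distinct primes $p$ give distinct values of $\bar\pi/\pi$, so the closure contains the whole image of $\Psi$.
\end{proof}

This completes the proof of Theorem \ref{th:ternary}.

\subsection{Perspective}

We have not proved that $x^2+y^2+z^5$ represents every integer over $\ZZ$. The number $z$ in Proposition \ref{po:half} is never an integer, although it is half an integer whenever $n$ is even. Other rational points of $\Sigma$ may give other progressions, but we know of no family of them that covers $\ZZ$. Nor do we know an analogue of Proposition \ref{po:cubic} for the exponent $7$.

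\section{Adding an odd power}\label{se:oddpower}

Theorem \ref{th:main} holds for $n=0$, as one sees by taking $(x,y,z,w)=(0,0,-t^k,t^5)$. For the other values of $n$ we prove a little more.

\begin{theorem}\label{th:progression}
Let $k\geqslant1$ be odd and let $n$ be a nonzero integer. There is an infinite arithmetic progression of integers $w$ for each of which $n-w^k$ is of the form $x^2+y^2+z^5$ with $x,y,z\in\ZZ$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the set of integers $x^2+y^2+z^5$ with $x,y,z\in\ZZ$.

\smallskip\noindent
\textbf{Case I: $n$ is odd.} The map $w\mapsto w^k$ permutes $(\ZZ/64\ZZ)^*$. So there is a class of $w$ modulo $64$ for which $64\mid n-w^k$, and Proposition \ref{po:progressions} applies.

\smallskip\noindent
\textbf{Case II: $n$ is even.} The number $3709$ is prime, and $3708=2^2\cdot3^2\cdot103$. By Proposition \ref{po:progressions}, the set $\mathcal R$ contains every $m$ with
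\begin{equation}\label{eq:m}
m\equiv1\pmod4,\qquad m\equiv2\pmod3,\qquad m\equiv446\pmod{3709}.
\end{equation}
If $k$ is prime to $3\cdot103$, for instance if $k=5$, we can solve \eqref{eq:m} directly with $m=n-w^k$. To treat all odd $k$ we rescale by an auxiliary prime. If $\rho\equiv1\pmod4$, then $\rho^5$ is a sum of two squares, and therefore $\rho^5\mathcal R\subset\mathcal R$.

Since $5\nmid3708$, for each $\varepsilon\in\{-1,0,1\}$ there is a unique class $c_\varepsilon$ modulo $3709$ with
\[
446\,c_\varepsilon^5\equiv n-\varepsilon\pmod{3709}.
\]
These three classes are distinct, so we can fix $\varepsilon$ with $c_\varepsilon\not\equiv0,1$. By Dirichlet's theorem there is a prime $\rho>\max(k,|n|,3709)$ such that
\[
\rho\equiv1\pmod4,\qquad\rho\equiv c_\varepsilon\pmod{3709},\qquad \rho\equiv2\pmod\ell\quad\text{for all }\ell\mid k,\ \ell\neq3709 .
\]
No prime factor of $k$ divides $\rho(\rho-1)$, so $w\mapsto w^k$ permutes $(\ZZ/\rho^5\ZZ)^*$. As $\rho\nmid n$, the conditions
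\[
w^k\equiv n\ (\mathrm{mod}\ \rho^5),\qquad w\equiv n-1\ (\mathrm{mod}\ 4),\qquad w\equiv n-2\rho^5\ (\mathrm{mod}\ 3),\qquad w\equiv\varepsilon\ (\mathrm{mod}\ 3709)
\]
define an arithmetic progression. Every $w$ in it is odd, and satisfies $w^k\equiv w$ modulo each of $4$, $3$ and $3709$. It follows that $m=(n-w^k)/\rho^5$ is an integer satisfying \eqref{eq:m}. Hence $n-w^k\in\rho^5\mathcal R\subset\mathcal R$.
\end{proof}

\section{Other binary quadratic forms}\label{se:otherforms}

\subsection{Bounded denominators}

\begin{proposition}\label{po:allforms}
Let $Q$ be an integral binary quadratic form of nonzero discriminant and let $c$ be a nonzero integer. There exist an integer $M\geqslant1$ and polynomials $x,y,z\in\ZZ[T]$ such that
\[
Q(x(T),y(T))+c\,z(T)^5=MT .
\]
\end{proposition}

\begin{proof}
Over $\QQ$ the form $Q$ is equivalent to $b(x^2-dy^2)$ for some $b,d\in\QQ^*$. Propositions \ref{po:existence} and \ref{po:transfer} provide $U,V,C\in\QQ[T]$ and $\beta\in\QQ^*$ with $U^2-dV^2-C^5=\beta^5T$. Multiplying by $b^5c^6$ gives
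\[
b\bigl((b^2c^3U)^2-d(b^2c^3V)^2\bigr)+c\,(-bc\,C)^5=b^5c^6\beta^5\,T .
\]
After rescaling $T$ we obtain $x_0,y_0,z_0\in\QQ[T]$ with $Q(x_0,y_0)+cz_0^5=T$. Let $N$ be a common denominator of their coefficients. Then $(x,y,z)=(N^5x_0,N^5y_0,N^2z_0)$ and $M=N^{10}$ have the required properties.
\end{proof}

Specializing $T$ in $\ZZ$ or in $\ZZ[\frac1M]$ proves the first assertion of Theorem \ref{th:forms}.

\subsection{Discriminants $-3$ and $5$}

\begin{proposition}\label{po:smalldisc}
Every integer congruent to $0$, $3$ or $5$ modulo $6$ is a value of $Q_{-3}(x,y)+z^5$ on $\ZZ^3$. Every integer not divisible by $10$ is a value of $Q_5(x,y)+z^5$ on $\ZZ^3$.
\end{proposition}

\begin{proof}
For $d=-3$, the points $(-12,1,-2)$ and $(-3,-4,4)$ of $\Sigma$ give, after a rescaling of $\theta$,
\begin{align*}
\theta^{10}-33\theta^5+3\theta+273&=\bigl(\theta^5-6\theta^3-6\theta^2+\tfrac{21}2\theta+\tfrac{27}2\bigr)^2+3\bigl(2\theta^4+\theta^3-5\theta^2-\tfrac{17}2\theta+\tfrac{11}2\bigr)^2,\\
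\theta^{10}-4\theta^5+12\theta+19&=\bigl(\theta^5-\tfrac32\theta^3-\tfrac32\theta^2+3\theta+4\bigr)^2+3\bigl(\theta^4+\tfrac12\theta^3-\tfrac32\theta^2-2\theta+1\bigr)^2 .
\end{align*}
Both $3$ and $12$ are $(-3)$-norms. We have $3\mid m^2-33m+273$ when $3\mid m$, and $12\mid(m-2)^2+15$ when $m\equiv5\pmod6$. Corollary \ref{co:congruence} gives the first statement.

For $d=5$ let $g,e$ be integers and put $h=2\theta^3+2g\theta^2-g^2\theta+g^3$. Then
\[
h^2=4\theta^6+8g\theta^5+g^4(5\theta^2-2g\theta+g^2),
\]
and consequently
\[
\Bigl(\theta^5-e+\frac{g^4(5\theta-g)}2\Bigr)^2-5\Bigl(\frac{g^2h}2\Bigr)^2=\theta^{10}-(2e+11g^5)\,\theta^5-5g^4e\,\theta+e^2+g^5e-g^{10}.
\]
This gives the following $5$-admissible triples. In each of them $\beta$ is a $5$-norm, and the last column is a class of $m$ for which $\beta\mid m^2+\alpha m+\gamma$.
\[
\begin{array}{c|c|c}
(g,e)&(\alpha,\beta,\gamma)&m\\\hline
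(1,1)&(-13,\,-5,\,1)&4\bmod5\\
(1,-1)&(-9,\,5,\,-1)&2\bmod5\\
(2,-1)&(-350,\,80,\,-1055)&15\bmod20
\end{array}
\]
By Corollary \ref{co:congruence} these three classes are represented. So are their negatives, by Lemma \ref{le:integral}, because $-1$ is a $5$-norm. Together the six classes contain every integer not divisible by $10$.
\end{proof}

\appendix

\section{Expansions of the squares}\label{se:app}

Write the left sides of \eqref{eq:first} and \eqref{eq:second} as $A_1^2+B_1^2$ and $A_2^2+B_2^2$. The table lists the coefficients of these four squares, and those of the squares $X^2$ and $Y^2$ in \eqref{eq:explicit}.
\[
\begin{array}{r|rr|rr|rr}
\text{degree}&A_1^2&B_1^2&A_2^2&B_2^2&X^2&Y^2\\\hline
10&1&0&1&0&1&0\\
9&0&0&0&0&0&0\\
8&-4&4&-64&64&36&9\\
7&8&-8&320&-320&24&-24\\
6&-12&12&880&-880&422&388\\
5&-22&0&-15770&18304&808&-808\\
4&48&-48&30208&-30208&1908&5382\\
3&-52&52&153920&-153920&7944&-7944\\
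2&40&-40&-879616&879616&6913&25892\\
1&48&-44&398160&135936&18424&-19448\\
0&9&121&7645225&5184&35344&34969
\end{array}
\]
Adding the columns in pairs gives the right side of \eqref{eq:first}, the right side of \eqref{eq:second}, and
\[
u^{10}+45u^8+810u^6+7290u^4+32805u^2-1024u+70313=(u^2+9)^5+2^{10}(11-u).
\]

\end{document}
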